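\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\EF}{\mathsf{EF}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\It}{\mathcal{I}}
\newcommand{\memo}{\mathtt{memo}}
\newcommand{\rd}{\mathtt{read}}
\newcommand{\nxt}{\mathtt{next}}
\newcommand{\pad}{\mathrm{pad}}
\newcommand{\sep}{\texttt{\#}}
\newcommand{\Kr}{Kraj\'{\i}\v{c}ek}

\begin{document}

\title{Fixed Points of the \\ Implicit Proof Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2004, J.~\Kr{} associated with a propositional proof system $P$ its implicit
version $iP$. An $iP$-proof is a circuit describing a $P$-proof, possibly of
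exponential length, together with a $P$-proof that the description is correct.
The map $P\mapsto iP$ is one of the main candidates for a jump operator, that is,
for a construction turning every proof system into one that it cannot simulate.

We show, without any unproven hypothesis, that it is not a jump operator. Above
every proof system there is an extension of Extended Frege by a polynomial-time
set of axioms, with a verifier $P$, such that $P$ is p-equivalent to $iP$ and to
every system obtained from $P$ by iterating the construction. We also examine how
the strength of $iP$ depends on the presentation of $P$. In particular, our result
cannot be made invariant under p-equivalence unless a p-optimal proof system exists.
\end{abstract}

\section{Introduction}

Implicit proofs, due to \Kr{} \cite{Kra04}, allow a propositional proof system to
use proofs that are too long to be written down. Let $P$ be a proof system, given
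by a polynomial-time machine that checks proofs. An \emph{implicit $P$-proof} of a
formula $\tau$ consists of a circuit $\beta$ and of an ordinary $P$-proof of a
formula
\begin{equation}
\Cor(P,\beta,\tau),
\end{equation}
which says that the truth table of $\beta$ is a computation in which $P$ verifies
some proof of $\tau$. Implicit $P$-proofs form a proof system, denoted by $iP$.

The construction seems to add a great deal of strength. For the Extended Frege
system $\EF$, the system $i\EF$ corresponds to the theory $V^1_2$ of
exponential-time reasoning, and it simulates the whole quantified propositional
calculus (\cite{Kra04}). One is led to ask whether there is always a gain:
\begin{quote}
\emph{Is it true that no sufficiently strong proof system $P$ simulates $iP$?}
\end{quote}
In \cite{Kra14}, \Kr{} singles out $iP$ as the only known combinatorial
construction that applies to all proof systems and might always yield a stronger
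one. In the terminology of Khaniki \cite{Kha24}, the question is whether
$P\mapsto iP$ is a \emph{jump operator}. A positive answer would imply that there
is no optimal proof system, and hence that $\mathsf{NP}\neq\mathsf{coNP}$. We
prove that the answer is negative.

\subsection{Results of this paper}

Our main result (Theorem \ref{main}) is that for every proof system $Q$ there is
a proof system $P$ with
\begin{equation}
Q\;\le_p\;P\;\equiv_p\;iP\;\equiv_p\;i(iP)\;\equiv_p\;\cdots .
\end{equation}
A single polynomial-time algorithm translates proofs from all levels of this
hierarchy into $P$-proofs. The system $P$ is of the usual kind: it is a verifier
for $\EF+A$, where $A$ is a polynomial-time set of tautologies. No complexity
assumption is used. To our knowledge, a strong system simulating its implicit
version had previously been known to exist only under the assumption that there
is an optimal proof system.

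The calculus is the obvious one. We add to $\EF$, in the form of axioms, the
self-referential rule
\begin{equation}\label{rule}
\frac{\Cor(P,\beta,\tau)}{\tau},
\end{equation}
where $P$ is the system being defined. The difficulty is soundness. A use of
(\ref{rule}) is justified by the proof that $\beta$ describes, this proof may use
(\ref{rule}) again, and the regress need not end. One could make it end by having
the verifier record a counter that exceeds the counters of all the described
proofs. But a described counter may be exponentially long, and then it cannot even
be read. We therefore count with a \emph{slow clock}, whose successive values are
the states of a brute-force search for strings that have no short description.
Each use of the rule advances the search by at most one step. A value that the
clock really attains is long only if it contains a long string of this kind, and
so it never appears in a computation described by a small circuit.

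The definition of $iP$ refers to the machine that checks $P$-proofs, and our
construction specifies this machine. We complement the main theorem with two
results on this dependence. If $\mathsf{E}$ requires circuits of exponential size,
then every system above $\EF$ becomes a fixed point for a suitable choice of the
machine (Theorem \ref{conditional}). On the other hand, every sufficiently strong
system is p-equivalent to systems with arbitrarily strong implicit versions
(Theorem \ref{strong}). Thus the presentation must play a part in the main theorem,
unless a p-optimal system exists. Our results do not decide whether $\EF$, with
its usual verifier, simulates $i\EF$.

\subsection{Overview of this paper}

We fix our conventions on proof systems and implicit proofs in Section
\ref{prelim}. The clock is constructed in Section \ref{clock}, and the system $P$
in Section \ref{system}. In Section \ref{soundness} we prove that $P$ is sound and
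deduce the main theorem. Section \ref{presentation}, on presentations, can be read
directly after Section \ref{prelim}.

\subsection{History and context}

\subsubsection{Optimality and jump operators}
The problem of the existence of an optimal proof system was raised by \Kr{} and
Pudl\'ak \cite{KraPud89}. Their work provides the first candidate for a jump
operator, which passes from an arithmetical theory to its extension by a
consistency statement. Khaniki \cite{Kha24} studied computable jump operators in
general, and proposed a further candidate based on interactive proofs. Egidy
\cite{Egi26} constructed an oracle relative to which there is neither an optimal
proof system nor a computable jump operator. Whether a computable jump operator
exists in the unrelativized setting is open.

\subsubsection{Implicit proofs}
Most work on implicit proofs determines the strength of particular systems.
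Besides \cite{Kra04}, we mention Wang's work on implicit resolution \cite{Wan13}
and the work of Pudl\'ak and Thapen on narrow implicit proofs \cite{PudTha26}.
Arteche, Khaniki, Pich and Santhanam \cite{AKPS24} connect lower bounds for $i\EF$
with circuit lower bounds. Closest to our subject is \cite{Kra04b}, where \Kr{}
uses diagonalization to show that either $\mathsf{E}$ contains a function of
exponential circuit complexity, or $\mathsf{NP}\ne\mathsf{coNP}$, or there is no
p-optimal proof system.

\subsubsection{Reflection rules and slow computations}
Rule (\ref{rule}) is a propositional relative of Parikh's rule, which infers a
sentence from its formalized provability (\cite{Par71}). We turn it into a set of
axioms by Craig's padding trick (\cite{Cra53}). The idea of releasing the levels of
a hierarchy only as a long computation progresses underlies the slow consistency of
Friedman, Rathjen and Weiermann \cite{FRW13}, whose effect on proof length was
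studied by Freund and Pakhomov \cite{FrePak20}. Our clock searches for the first
string without a short description, as in Kannan's circuit lower bound
\cite{Kan82}. Fortnow and Santhanam \cite{ForSan17} spread an exhaustive search
over a chain of instances, one candidate at a time, in their proof of the
nondeterministic time hierarchy theorem. Proofs that each certify one more step of
a computation also occur in Valiant's incrementally verifiable computation
\cite{Val08}.

\section{Proof systems and implicit proofs}\label{prelim}

A \emph{machine} is a deterministic Turing machine with an input tape, an output
tape, and finitely many one-way infinite work tapes. The work alphabet contains
$0$, $1$, $\sep$, and a blank. Inputs, formulas, circuits and machines are
identified with binary strings, and $|\cdot|$ denotes length. If $V$ halts on $x$,
we write $V(x)$ for its output, and $\memo_V(x)$ for the string left on its first
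work tape. Propositional formulas may contain the constants $\top$ and $\bot$.

\subsection{Proof systems}

Following Cook and Reckhow \cite{CooRec79}, a \emph{proof system} is a
polynomial-time machine $P$ whose outputs are exactly the tautologies. If
$P(x)=\tau$, then $x$ is a \emph{$P$-proof} of $\tau$. We take the machine to be
part of the data, since the definition of $iP$ requires it. We say that $P$
\emph{simulates} $Q$ if for every $Q$-proof there is an at most polynomially longer
$P$-proof of the same formula. If the latter can be computed in polynomial time,
then $P$ \emph{p-simulates} $Q$, and we write $Q\le_p P$. Mutual p-simulation is
denoted by $\equiv_p$. A system is \emph{optimal} (\emph{p-optimal}) if it
simulates (p-simulates) all proof systems.

For a set $A$ of formulas, an \emph{$(\EF+A)$-proof} is an Extended Frege proof
that may use substitution instances of members of $A$ as additional axioms. Each
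such line is accompanied by the member of $A$ of which it is an instance. The
\emph{conclusion} of a proof is its last line. If the members of $A$ written in a
proof are tautologies, then so is its conclusion. A \emph{verifier for $\EF+A$} is a
polynomial-time machine that maps every $(\EF+A)$-proof to its conclusion, and
every other string to $\top$.

\subsection{Implicit proofs}\label{implicit}

A halting computation is recorded in a table of size $2^k\times 2^k$. The entry
$(t,j)$ gives the $j$-th cells of all tapes at time $t$, together with the state
and the heads present at these cells. The final configuration is repeated down to
the last row. A circuit \emph{describes} the computation if it maps every pair
$(t,j)$, written in binary, to the corresponding entry.

Correctness of such a table is a local condition. Hence for a machine $V$, a
circuit $\beta$ and a formula $\tau$ there is a formula $\Cor(V,\beta,\tau)$ that
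expresses this condition at an arbitrary position $(t,j)$, and says that the output
is $\tau$ (\cite{Kra04}). It has the following properties.
\begin{enumerate}
\item[(C1)] $\Cor(V,\beta,\tau)$ is computable from $(V,\beta,\tau)$ in polynomial
time.
\item[(C2)] $\Cor(V,\beta,\tau)$ is a tautology if and only if $\beta$ describes a
halting computation of $V$, on some input, with output $\tau$.
\item[(C3)] For a fixed polynomial-time $V$, one can compute from $x$ in polynomial
time a circuit $\beta$ and an $\EF$-proof of $\Cor(V,\beta,V(x))$.
\end{enumerate}
For (C3), one takes for $\beta$ a lookup table and checks the polynomially many
positions one by one. The formula spells out the instructions of $V$, the gates of
$\beta$ and the symbols of $\tau$, and we assume it is written so that they can be
read back.
\begin{enumerate}
\item[(C4)] $\Cor(V,\beta,\tau)$ is longer than $\tau$ and different from $\top$.
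Formulas of this form can be recognized, and the triple $(V,\beta,\tau)$
recovered, in polynomial time.
\end{enumerate}

\begin{definition}
For machines $V$ and $W$, the machine $[V,W]$ works as follows. On an input coding
a triple $(\alpha,\beta,\tau)$, it runs $V$ on $\alpha$, and outputs $\tau$ if
$V(\alpha)=\Cor(W,\beta,\tau)$. If the test fails, or if the input is not such a
triple, it outputs $\top$. We put $iV:=[V,V]$. By $\It(V)$ we denote the least set
of machines that contains $V$ and is closed under $[\cdot,\cdot]$.
\end{definition}

By (C1) and (C2), if $V$ and $W$ are proof systems, then so is $[V,W]$. If moreover
$\EF\le_p V$, then (C3) gives
\begin{equation}\label{up}
W\le_p[V,W].
\end{equation}

We implement $[V,W]$ in the direct way. Its description consists of the
descriptions of $V$ and $W$ and a fixed control program, so that the relation
$W\in\It(V)$ is decidable in polynomial time. It has the work tapes of $V$, on
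which it runs $V$, followed by further tapes for everything else. In particular,
\begin{equation}\label{memoeq}
\memo_{[V,W]}(\alpha,\beta,\tau)=\memo_V(\alpha).
\end{equation}
These conventions and (C4) are not essential for the equivalence of $P$ with $iP$;
see Remarks \ref{onestep} and \ref{header}.

\section{A slow clock}\label{clock}

In this section we define the values recorded by our verifier. They are ordered in
type $\omega$, and a larger value can always be computed in polynomial time. The
values that arise in this way from the initial one are never much longer than a
formula describing them.

To each binary string $\varphi$ we attach an infinite sequence of symbols. If
$\varphi=\Cor(V,\beta,\tau)$, it is the content of the first work tape in the last
row of the table computed by $\beta$, continued by blanks. Ill-formed entries count
as blanks. For any other $\varphi$, the sequence is entirely blank. Let
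$\rd(\varphi,k)$ denote the first $k$ symbols of the sequence. It is obtained by at
most $k$ evaluations of $\beta$, and thus in time polynomial in $|\varphi|+k$.

\begin{definition}
A string $w\in\{0,1\}^m$ is \emph{fresh} if $w\neq\rd(\varphi,m)$ for every binary
string $\varphi$ with $|\varphi|<m$.
\end{definition}

Since there are only $2^m-1$ binary strings of length less than $m$, there are
fresh strings of every length. We order binary strings first by length and then
lexicographically. The successor of $b$ is denoted by $b^+$, and the empty string
by $\epsilon$.

\begin{definition}
A \emph{label of rank $m$} is a string
\[
\langle w,u,b\rangle:=w\,\sep\, u\,\sep\, b\,\sep,
\]
where $w,u,b$ are binary strings with $|w|=m$, $|u|=m+1$ and $|b|\le m$. Labels are
linearly ordered by comparing first the ranks, then $u$, then $b$, and finally $w$.
We write $\prec$ for this order, and $c_0:=\langle\epsilon,0,\epsilon\rangle$ for
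the least label.
\end{definition}

There are finitely many labels of each rank, so $\prec$ is a well-order. A label of
rank $m$ has length at most $3m+4$, and no label is a proper prefix of another. One
should think of $w$ as the last fresh string found, of $u$ as the current candidate
for the next one, and of $b$ as the description against which $u$ is about to be
tested.

\begin{definition}
For a label $c=\langle w,u,b\rangle$ of rank $m$, let $\nxt(c)$ be given by the
first of the following clauses that applies:
\[
\nxt(c):=
\begin{cases}
\langle w,u^+,\epsilon\rangle & \text{if }\rd(b,m+1)=u\text{ and }u\neq 1^{m+1},\\
\langle w,u,b^+\rangle & \text{if }b\neq 1^m,\\
\langle u,0^{m+2},\epsilon\rangle & \text{otherwise.}
\end{cases}
\]
The label $c$ is \emph{honest} if:
\begin{enumerate}
\item[(H1)] $w$ is fresh;
\item[(H2)] no string of length $m+1$ that precedes $u$ is fresh;
\item[(H3)] $u\neq\rd(b',m+1)$ for every $b'$ that precedes $b$.
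\end{enumerate}
\end{definition}

The function $\nxt$ is computable in polynomial time. We will never need to test
honesty.

\begin{lemma}\label{tick}
We have $c\prec\nxt(c)$ for every label $c$. The label $c_0$ is honest, and if $c$
is honest, then so is $\nxt(c)$.
\end{lemma}

\begin{proof}
The first clause keeps the rank and increases $u$. The second keeps the rank and
$u$, and increases $b$. The third increases the rank. Hence $c\prec\nxt(c)$. For
$c_0$, conditions (H1)--(H3) are vacuous.

Let $c=\langle w,u,b\rangle$ be honest of rank $m$. Suppose first that
$\rd(b,m+1)=u$. Since $|b|\le m$, the string $u$ is not fresh. Some string of length
$m+1$ is fresh, and by (H2) it comes after $u$. So $u\neq1^{m+1}$, the first clause
applies, and $\langle w,u^+,\epsilon\rangle$ is honest.

Now suppose that $\rd(b,m+1)\neq u$. If $b\neq1^m$, then (H3) holds for $b^+$, and
so $\langle w,u,b^+\rangle$ is honest. If $b=1^m$, then together with (H3) we have
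$u\neq\rd(b',m+1)$ for all $b'$ of length at most $m$. Thus $u$ is fresh, which is
(H1) for $\langle u,0^{m+2},\epsilon\rangle$. The other two conditions are vacuous
for this label.
\end{proof}

\begin{definition}
A formula $\varphi$ \emph{displays} the label $c$ if $c$ is a prefix of
$\rd(\varphi,3|\varphi|+4)$.
\end{definition}

A formula displays at most one label. In polynomial time we can decide whether it
does, and find the label.

\begin{lemma}\label{short}
If $c$ is an honest label and $\rd(\varphi,|c|)=c$, then $\varphi$ displays $c$.
\end{lemma}

\begin{proof}
Let $c=\langle w,u,b\rangle$ have rank $m$. Then $w=\rd(\varphi,m)$. Since $w$ is
fresh, we get $m\le|\varphi|$, and therefore $|c|\le3|\varphi|+4$.
\end{proof}

\section{A system that accepts its own implicit proofs}\label{system}

Throughout this section and the next, $Q$ is a fixed proof system. We first define
a set of axioms $A_V$ for an arbitrary machine $V$, and then obtain $P$ as a fixed
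point.

\subsection{The axioms}

\begin{definition}
A \emph{$V$-claim} is a formula $\Cor(W,\beta,\tau)$ with $W\in\It(V)$ and
$\tau\neq\top$. We call $\tau$ its \emph{target}. A formula $\varphi$
\emph{$V$-unfolds} to $\tau$ if there is a sequence
$\varphi=\varphi_0,\varphi_1,\ldots,\varphi_r=\tau$, with $r\ge0$, such that for
every $j<r$ the formula $\varphi_j$ is a $V$-claim with target $\varphi_{j+1}$.
\end{definition}

By (C4), a claim has a unique target, which is shorter than the claim. So the
formulas to which $\varphi$ unfolds can be listed in time polynomial in
$|V|+|\varphi|$.

For a binary string $z$, let $\pad(z)$ be the formula $\bot\wedge\psi_z$, where
$\psi_z$ is a conjunction of constants spelling out $z$. Then $|\pad(z)|>|z|$, and
we can pass between $z$ and $\pad(z)$ in polynomial time. Any formula $\tau$ can be
derived from $\tau\vee\pad(z)$ by a substitution instance of one fixed Frege
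derivation.

\begin{definition}\label{axioms}
The set $A_V$ consists of the following formulas:
\begin{enumerate}
\item $\tau\vee\pad(0q)$, where $Q(q)=\tau$;
\item $\tau\vee\pad(1\alpha)$, where $\alpha$ is an $(\EF+A_V)$-proof whose
conclusion $V$-unfolds to $\tau$.
\end{enumerate}
The \emph{certificates} of an $(\EF+A_V)$-proof $x$ are the proofs $\alpha$ coded in
the axioms of the second kind that are written in $x$. The \emph{subproofs} of $x$
are $x$ itself and the subproofs of its certificates.
\end{definition}

This is a definition by recursion on length, as the members of $A_V$ written in
$\alpha$ are shorter than $\tau\vee\pad(1\alpha)$.

\begin{lemma}\label{ptime}
In time polynomial in $|V|+|x|$ one can decide whether $x$ is an
$(\EF+A_V)$-proof, and if so, list its subproofs. For every $V$, the set $A_V$ is
decidable in polynomial time.
\end{lemma}

\begin{proof}
To check $x$, we check the inferences and the axioms of the first kind directly. For
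each alleged axiom $\tau\vee\pad(1\alpha)$, we check $\alpha$ recursively and test
whether its conclusion unfolds to $\tau$; an empty $\alpha$ is rejected at once.
Apart from the recursive calls, this takes polynomial time. The strings $\alpha$ are
coded in disjoint parts of $x$, so their total length is less than $|x|$. By
induction, checking a nonempty $x$ therefore involves at most $|x|$ calls in all,
each on a string of length at most $|x|$. The second assertion follows from the
first.
\end{proof}

\subsection{The verifier}

Consider the following procedure, with inputs $V$ and $x$.
\begin{enumerate}
\item Check that $x$ is an $(\EF+A_V)$-proof. If it is not, output $\top$ and halt.
\item Let $\Phi(x)$ be the set of those conclusions of subproofs of $x$ that are
$V$-claims. Check that each $\varphi\in\Phi(x)$ displays a label $c_\varphi$. If one
does not, output $\top$ and halt.
\item Leave on the first work tape exactly the label
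\begin{equation}\label{record}
\nxt\bigl(\max\nolimits_{\prec}(\{c_0\}\cup\{c_\varphi\mid\varphi\in\Phi(x)\})\bigr),
\end{equation}
output the conclusion of $x$, and halt.
\end{enumerate}
The procedure never runs $V$. By Lemma \ref{ptime}, it halts in time polynomial in
$|V|+|x|$. Using Kleene's recursion theorem, we fix a machine $P$ that on input $x$
writes down its own description and then runs the procedure on $(P,x)$. Writing
down the description takes constant time, so $P$ runs in polynomial time.

We put $A:=A_P$. From now on, claims and unfolding always refer to $P$. We say that
$x$ is \emph{accepted} if $P$ reaches step 3 on input $x$. Note that we do not yet
know that $P$ is sound, or that step 2 always succeeds. The next lemma is purely
syntactic.

\begin{lemma}\label{core}
Suppose $W\in\It(P)$ and $W(y)=\tau\neq\top$. Then there is an accepted $y_0$ such
that $P(y_0)$ unfolds to $\tau$ and $\memo_P(y_0)=\memo_W(y)$. Given $W\in\It(P)$
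and $y$, one can compute $W(y)$, and in case $W(y)\neq\top$ also $y_0$, in time
polynomial in $|W|+|y|$.
\end{lemma}

\begin{proof}
We use induction on the generation of $\It(P)$. If $W=P$, then $y$ is accepted
because $\tau\neq\top$, and we take $y_0:=y$.

Let $W=[W_1,W_2]$ with $W_1,W_2\in\It(P)$. Since $\tau\neq\top$, the input $y$ codes
a triple $(\alpha,\beta,\tau)$ with $W_1(\alpha)=\Cor(W_2,\beta,\tau)$. This formula
is a claim with target $\tau$, and by (C4) it is not $\top$. The induction
hypothesis for $W_1$ and $\alpha$ gives an accepted $y_0$ such that $P(y_0)$ unfolds
to this claim, and hence to $\tau$. By (\ref{memoeq}),
$\memo_P(y_0)=\memo_{W_1}(\alpha)=\memo_W(y)$.

The same recursion computes $W(y)$ and $y_0$. It consists of at most $|W|$ rounds
of parsing and of applying (C1), and at most one run of $P$.
\end{proof}

\section{Soundness and collapse}\label{soundness}

We now show that $P$ is a sound verifier for $\EF+A$. Call a formula \emph{safe} if
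every formula to which it unfolds is a tautology. Thus a safe formula is itself a
tautology, and whatever it unfolds to is again safe.

\begin{lemma}\label{sound}
If $x$ is accepted, then $P(x)$ is safe and $\memo_P(x)$ is an honest label.
\end{lemma}

\begin{proof}
For accepted $x$, the string $\memo_P(x)$ is the label (\ref{record}). We argue by
induction on this label along $\prec$. So let $x$ be accepted, put $c:=\memo_P(x)$,
and assume the lemma for all accepted $y_0$ with $\memo_P(y_0)\prec c$. We first
establish the following.
\begin{quote}
$(*)$\quad Let $\varphi$ be the conclusion of a subproof of $x$, and suppose that
$\varphi$ is a tautology. Then $\varphi$ is safe, and if $\varphi\in\Phi(x)$, then
$c_\varphi$ is honest.
\end{quote}
If $\varphi$ is not a claim, it unfolds only to itself, and $(*)$ is trivial.
Otherwise $\varphi\in\Phi(x)$, say $\varphi=\Cor(W,\beta,\tau)$ with $W\in\It(P)$ and
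$\tau\neq\top$. By (C2), $\beta$ describes a computation of $W$ on some input $y$,
with output $\tau$. Let $y_0$ be given by Lemma \ref{core}. The sequence attached to
$\varphi$ consists of $\memo_W(y)=\memo_P(y_0)$ followed by blanks. As $y_0$ is
accepted, $\memo_P(y_0)$ is a label. The label $c_\varphi$ is a prefix of the same
sequence, and no label is a proper prefix of another. Using (\ref{record}) and Lemma
\ref{tick}, we get
\[
\memo_P(y_0)=c_\varphi\prec c.
\]
The induction hypothesis therefore applies to $y_0$. It shows that $c_\varphi$ is
honest and that $P(y_0)$ is safe. Since $P(y_0)$ unfolds to $\tau$, the formula
$\tau$ is safe. Thus $\varphi$ is a tautology with a safe target, so it is safe.
This proves $(*)$.

Next we show, by induction on the length of $z$, that the conclusion of every
subproof $z$ of $x$ is a tautology. It suffices to check the members of $A$ written
in $z$. Those of the first kind are tautologies because $Q$ is a proof system.
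Consider one of the second kind, $\tau\vee\pad(1\alpha)$. Here $\alpha$ is a subproof
of $x$ shorter than $z$, so its conclusion is a tautology. By $(*)$ this conclusion
is safe. It unfolds to $\tau$, and hence $\tau$ is a tautology, as required.

Now $(*)$ applies to the conclusions of all subproofs of $x$. In particular $P(x)$
is safe, and every $c_\varphi$ with $\varphi\in\Phi(x)$ is honest. The maximum in
(\ref{record}) is one of these labels or $c_0$. By Lemma \ref{tick}, $c$ is honest.
\end{proof}

The induction above needed the test in step 2. Having completed it, we can show
that this test never fails.

\begin{lemma}\label{all}
Every $(\EF+A)$-proof is accepted, and $A$ consists of tautologies. Hence $P$ is a
verifier for $\EF+A$ and a proof system.
\end{lemma}

\begin{proof}
We first observe that every claim which is a tautology displays a label. Let
$\varphi=\Cor(W,\beta,\tau)$ be such a claim. By (C2) and Lemma \ref{core}, the
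sequence attached to $\varphi$ begins with $\memo_P(y_0)$ for some accepted $y_0$.
This label is honest by Lemma \ref{sound}, so $\varphi$ displays it by Lemma
\ref{short}.

Let $x$ be an $(\EF+A)$-proof, and assume that all shorter ones are accepted. By
Lemma \ref{sound}, all subproofs of $x$ other than $x$ have safe conclusions. It
follows that the members of $A$ written in $x$ are tautologies, and so the
conclusion of $x$ is a tautology too. Thus all claims in $\Phi(x)$ are tautologies.
By the observation, they display labels, and $x$ is accepted.

By Lemma \ref{sound}, every $(\EF+A)$-proof now has a safe conclusion. In view of
Definition \ref{axioms}, $A$ consists of tautologies. Finally, every tautology has a
$P$-proof because $\EF$ is complete.
\end{proof}

Lemmas \ref{core} and \ref{all} together yield our main result.

\begin{theorem}\label{main}
For every proof system $Q$ there are a polynomial-time set $A$ of tautologies and a
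verifier $P$ for $\EF+A$ such that:
\begin{enumerate}
\item $Q\le_p P$;
\item there is an algorithm that, given $W\in\It(P)$ and a string $y$, outputs a
$P$-proof of $W(y)$ in time polynomial in $|W|+|y|$;
\item $W\equiv_p P$ for every $W\in\It(P)$. In particular, $iP\equiv_p P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $A$ and $P$ from Section \ref{system}. By Lemmas \ref{ptime} and \ref{all}, $A$
is a polynomial-time set of tautologies and $P$ is a verifier for $\EF+A$.

Given a $Q$-proof $q$ of $\tau$, we derive $\tau$ from the axiom $\tau\vee\pad(0q)$.
This gives item 1.

For item 2, compute $\tau=W(y)$ by Lemma \ref{core}. If $\tau=\top$, output a fixed
proof of $\top$. Otherwise compute $y_0$ by the same lemma. It is an
$(\EF+A)$-proof whose conclusion unfolds to $\tau$. Hence $\tau\vee\pad(1y_0)$
belongs to $A$, and we output the derivation of $\tau$ from this axiom.

All members of $\It(P)$ are proof systems, and by item 2 they are p-simulated by
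$P$. The converse simulation follows by induction on the generation of $\It(P)$. If
$P\le_p W_1$ and $P\le_p W_2$, then $\EF\le_p W_1$, and (\ref{up}) gives
$P\le_p W_2\le_p[W_1,W_2]$.
\end{proof}

\begin{corollary}
Neither the map $P\mapsto iP$ nor any of its finite iterates is a jump operator.
This remains so if they are restricted to the proof systems that p-simulate a given
one.
\end{corollary}

\begin{remark}\label{onestep}
If we only want $iP\equiv_p P$, then neither (C4) nor our implementation of $[V,W]$
is needed. Take as axioms of the second kind the formulas $\tau\vee\pad(1y)$, where
$\tau\neq\top$ and $y$ codes a triple $(\alpha,\beta,\tau)$ in which $\alpha$ is an
$(\EF+A)$-proof of $\Cor(P,\beta,\tau)$. The circuits $\beta$ are then written in the
proof. Apply $\rd$ to the strings coding triples $(P,\beta,\tau)$ instead of to
formulas, and let $\Phi(x)$ consist of the triples that come from the axioms in the
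subproofs of $x$. The proofs of Lemmas \ref{sound} and \ref{all} go through with
``tautology'' in place of ``safe''.
\end{remark}

\begin{remark}\label{header}
One can also dispense with the work tape. Let a proof consist of the label
(\ref{record}) followed by an $(\EF+A)$-proof $x$, and let the verifier check that
the label is the right one. Code triples so that $\alpha$ is a prefix of
$(\alpha,\beta,\tau)$. If $\memo_W(y)$ is redefined as the label at the beginning of
$y$, and $\rd$ inspects the input tape, then the same arguments apply. The resulting
fixed point is p-equivalent to $\EF+A$, since the label is computable from $x$ in
polynomial time.
\end{remark}

\section{Dependence on the presentation}\label{presentation}

In this section we show that changing the presentation of a proof system can make
its implicit version either weak or strong. We start with a conditional result. It
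gives fixed points of any prescribed strength above $\EF$, but it relies on the kind
of circuit lower bound that the clock allowed us to avoid.

\begin{theorem}\label{conditional}
Suppose there are $\varepsilon>0$ and a language $L$, decidable in time $2^{O(n)}$,
that requires circuits of size at least $2^{\varepsilon n}$ for all large input
lengths $n$. Then for every proof system $P$ with $\EF\le_p P$ there is a proof
system $V$ that computes the same function as $P$ and satisfies $iV\equiv_p V$.
\end{theorem}

\begin{proof}
On input $x$, the machine $V$ writes on its first work tape the truth table of $L$
for the length $n=\lfloor\log_2(|x|+1)\rfloor$. It then runs $P$ on $x$, using other
tapes. This takes polynomial time, and $V\le_p iV$ by (\ref{up}).

Let $(\alpha,\beta,\tau)$ be an $iV$-proof of $\tau\neq\top$. By (C2), $\beta$
describes a computation of $V$ on some $x$ with $V(x)=\tau$. Restricting $\beta$ to
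the first $2^n$ entries of the last row, we obtain a circuit of size $O(|\beta|)$ for
$L$ on inputs of length $n$. So either $n$ is bounded by a constant, or
$2^{\varepsilon n}=O(|\beta|)$. In both cases $|x|=O(|\beta|^{1/\varepsilon})$, and
$x$ can be read from the first row of the table in polynomial time.
\end{proof}

\begin{theorem}\label{strong}
There is a proof system $R$ with the following property. For all proof systems $P$
and $Q$ with $R\le_p P$, there is a proof system $M\equiv_p P$ such that
$Q\le_p iM$.
\end{theorem}

\begin{proof}
For arbitrary machines $P$ and $Q$, we define a machine $M=M_{P,Q}$. On input $0x$,
it runs $P$ on $x$. On input $1\hat q1^N$, where $\hat q$ is a self-delimiting code
of $q$, it computes $\tau=Q(q)$. It then counts the remaining input symbols on a
counter with $|\tau|+1$ bits, making one full sweep of the counter per symbol and
stopping in case of overflow. It outputs $\tau$ if $N=2^{|\tau|}$. In all other
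cases it outputs $\top$.

Suppose that $Q$ halts on $q$ within $t$ steps and outputs a formula $\tau$, and
consider the computation of $M$ on $1\hat q1^N$ with $N=2^{|\tau|}$. Before and after
the counting it makes only polynomially many steps. During the counting, all sweeps
take the same time, so the number of completed sweeps and the position within the
current one are obtained from the time by division. Thus each entry of the table can
be computed in time polynomial in $|P|+|Q|+|q|+t$. Consequently we can construct, in
polynomial time, a circuit $\beta$ describing this computation. By (C2),
$\Cor(M,\beta,\tau)$ is a tautology, whether or not $P$ and $Q$ are proof systems.
Let $R$ be the proof system that accepts all $\EF$-proofs, and also accepts each such
tuple $(P,Q,q,1^t)$ as a proof of $\Cor(M,\beta,\tau)$.

Now let $P$ and $Q$ be proof systems with $R\le_p P$. Then $M$ is a proof system and
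$P\le_p M$. An $\EF$-proof of a tautology $\tau$ can be found in time
$2^{O(|\tau|)}$, so we also have $M\le_p P$. Given a $Q$-proof $q$ of $\tau$, we
construct $\beta$ as above. Since $R\le_p M$, we can compute in polynomial time an
$M$-proof $\alpha$ of $\Cor(M,\beta,\tau)$. The triple $(\alpha,\beta,\tau)$ is an
$iM$-proof of $\tau$.
\end{proof}

\begin{corollary}
Let $R\le_p P$. Then $iM\equiv_p M$ holds for all proof systems $M\equiv_p P$ if and
only if $P$ is p-optimal.
\end{corollary}

\begin{proof}
The forward direction follows from Theorem \ref{strong}. Conversely, if $P$ is
p-optimal and $M\equiv_p P$, then $iM\le_p M$, while $M\le_p iM$ by (\ref{up}).
\end{proof}

\section{Open Problems}

\begin{enumerate}
\item Can the hypothesis of Theorem \ref{conditional} be removed? In particular, can
one prove outright that $iP\equiv_p P$ for some $P\equiv_p\EF$?
\item Our verifier keeps a record that depends on all the axioms used in a proof. Is
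there, unconditionally, a set $A$ such that $\EF+A$ is a fixed point for a verifier
that checks the lines one at a time and retains nothing from these checks?
\item Is there a fixed point above $\EF$ that has polynomial-size proofs of its own
reflection principle?
\item Our argument uses the fact that an implicit proof gives access to each symbol
of the proof on which it relies. A theory extended by its consistency statement can
rely on proofs that it merely shows to exist. Does the consistency extension of
\cite{KraPud89} have fixed points? Does the operator of \cite{Kha24}?
\end{enumerate}

\end{document}
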